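\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Prevalence of Milnor Attractors on Open Parameter Sets
of Globally Coupled Logistic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milnor attractors of the globally coupled logistic map are proved to persist on open sets of parameters, for every sufficiently large number $N$ of elements. On these sets there is a trapping region in which almost every orbit tends to one of $M$ chaotic attractors. Each has strength zero, and the basins of all the others accumulate at each of its points. The number $M$ is arbitrary, and the total number of Milnor attractors can be made larger than $K^N$ for any given $K$. The proof uses cluster sizes as control parameters. Chaotic itinerancy under arbitrarily weak noise is obtained as a consequence.
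\end{abstract}

\section{Introduction}

A system with many degrees of freedom may have a great number of attractors, some of which attract a set of positive volume although arbitrarily small kicks lead away from them. The standard model for this behavior is the globally coupled map (GCM) \cite{GCM},
\begin{equation}\label{gcm}
x_{t+1}(i)=(1-\epsilon)f(x_t(i))+\frac{\epsilon}{N}\sum_{j=1}^N f(x_t(j)),
\qquad f(x)=1-ax^2 .
\end{equation}
We write $F$ for this map of $\mathbb R^N$. Elements with a common value keep a common value, and form a cluster.

Kaneko found numerically that such fragile attractors, called Milnor attractors, occur over whole ranges of $a$, with a basin fraction that rises at $N\approx5\sim10$ \cite{KK,KK-Milnor,KK-magic}. This is surprising, because an attractor is expected to touch its basin boundary only at isolated parameter values. He suggested a combinatorial explanation, and proposed networks of Milnor attractors as an idealization of chaotic itinerancy. The evidence is numerical, and very long transients make parts of the relevant phase difficult to simulate \cite{MM}.

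Rigorous results on riddled and intermingled basins concern skew products made for the purpose, or assume a chaotic attractor in an invariant subspace \cite{AYYK,Kan,ABS,FHS}. For coupled logistic maps the natural candidate is the coherent state \cite{Mai}. It cannot give an open parameter set, since $f$ has an attracting cycle for a dense set of $a$ \cite{dense}. Open sets with unstable attractors are known for pulse-coupled oscillators \cite{TWG,AT,BES}, but that mechanism needs a dynamics which collapses open sets to lower dimension, and (\ref{gcm}) does not do so. The rigorous theory of GCM mostly assumes uniformly hyperbolic elements \cite{Tanzi}, and recent work on itinerancy in (\ref{gcm}) is computational \cite{JP}.

In the present paper we prove that Milnor attractors of (\ref{gcm}) itself exist on open sets of $(a,\epsilon)$, the same set serving for all large $N$. We know of no earlier proof of this. The idea is that a large system has more than two parameters, because its cluster sizes can be varied, as was noticed in \cite{GCM}. Most elements are placed in a periodic state which serves as a clock (Section 3). A few small groups then perform a prescribed sequence of quadratic operations (Section 4), which is chosen to produce robust Milnor attractors (Section 5). Composing rescaled critical passages in this way is an idea from the theory of universal maps \cite{GTS,Turaev,MT}. There the system is perturbed freely. Here the equations are fixed, and the splitting of clusters must be controlled uniformly in $N$. The transverse instability in Section 5 is of the type introduced in \cite{AYYK,Kan}.

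\section{Attractor Strength and the Prevalence Theorem}

The basin $B(\mathcal A)$ of a compact invariant set $\mathcal A$ consists of the points whose orbits tend to $\mathcal A$. We call $\mathcal A$ an {\sl attractor} if $B(\mathcal A)$ has positive volume and almost every point of it has $\omega$-limit set equal to $\mathcal A$. This is a minimal attractor in the sense of \cite{Milnor}.

Following \cite{KK}, sample a point of $\mathcal A$ and add a random vector uniformly distributed in $[-\sigma/2,\sigma/2]^N$. Let $P(\sigma)$ be the probability that the result lies in $B(\mathcal A)$. The {\sl strength} $\sigma_c$ is the supremum of the $\sigma\ge0$ with $P(\sigma)=1$, and a {\sl Milnor attractor} is an attractor with $\sigma_c=0$. Our result holds however the point of $\mathcal A$ is sampled.

Let $\mathcal M$ be the set of $a\in(1,2)$ for which the orbit of $0$ under $f$ lands on the positive fixed point.

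\begin{theorem}
Let $a_*\in\mathcal M$, and let $M\ge2$ and $K\ge1$ be integers. Every neighborhood of $(a_*,0)$ contains a nonempty open set $U\subset\{\epsilon>0\}$ for which there are $N_0$ and $T$ with the following property. For all $(a,\epsilon)\in U$ and all $N\ge N_0$, there are a compact set $V$ with $F^T(V)\subset{\rm int}\,V$ and disjoint chaotic attractors $\mathcal A_1,\dots,\mathcal A_M$, each meeting $V$, such that:
\begin{itemize}
\item[(i)] almost every point of $V$ belongs to one of the basins $B(\mathcal A_j)$;
\item[(ii)] for all $i,j$, every neighborhood of every point of $\mathcal A_i$ meets $B(\mathcal A_j)$ in positive volume, so that each $\mathcal A_i$ has $\sigma_c=0$;
\item[(iii)] permutations of the elements produce at least $K^N$ different Milnor attractors from $\mathcal A_1$.
\end{itemize}
\end{theorem}

Here chaotic means that every orbit on the attractor has a positive Lyapunov exponent.

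\medskip
\noindent{\sl remark}

The set $\mathcal M$ contains the band merging point $a=1.5436\ldots$. By Yoccoz's theorem \cite{Hubbard}, its closure contains all non-renormalizable parameters above that point, and these have positive measure \cite{Jakobson}. We do not use these facts in the proof.

\section{A Clock Made of Clusters}

In the variable $y=a(1-\epsilon)x$, eq.~(\ref{gcm}) reads
\[
y_{t+1}(i)=h_t-y_t(i)^2,\qquad h_t=c-\kappa\,\overline{y_t^2},\qquad
c=a(1-\epsilon),\quad\kappa=\frac{\epsilon}{1-\epsilon},
\]
where a bar denotes a mean. If the elements are divided into groups, a group with $N_g$ members contributes to $h_t$ its own mean square with the {\sl coupling} $\kappa N_g/N$. Until the end of Section 4 we treat $c$ and these couplings as free real parameters. A {\sl test orbit} of a field $h=(h_t)$ is a solution of $y_{t+1}=h_t-y_t^2$.

\subsection*{The uncoupled map}

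Let $q(y)=a_*-y^2$, let $p>1/2$ be its positive fixed point, and put $\mu=-2p<-1$. Set $Y_t=q^t(0)$ for $t\ge0$ and $Y_t=\sqrt{a_*-Y_{t+1}}$ for $t<0$. The backward branch is a decreasing map of $[0,\sqrt{a_*}]$ into itself. It has no $2$-cycle, since the two points of the $2$-cycle of $q$ have product $1-a_*<0$. Hence $Y_t\to p$ as $t\to-\infty$, and $Y_t-p$ is asymptotic to a nonzero multiple of $\mu^t$.

Let $\tau$ be the last time with $Y_\tau^2\ne p^2$. Then $Y_{\tau+1}=-p$, so $Y_\tau^2=p^2+2p$ and $\tau\ge1$. Define
\[
\ell_t=\prod_{r=1}^t(-2Y_r)^{-1},\qquad S=\sum_{t\ge0}\ell_t,\qquad
H(s)=\sum_{t\ge0}\ell_t\,(Y_{s+t}^2-p^2).
\]

\begin{lemma}\label{L1}
$S>0$, $H(\tau)=2p$, and $H(0)<0$.
\end{lemma}

\begin{proof}
The first claim is the known transversality of the quadratic family. We recall the argument of \cite{trans}. Let $(\mathcal T\phi)(x)=\sum_{q(y)=x}\phi(y)/q'(y)^2$. For $Y\neq0$ this operator sends $1/(x-Y)$ to $(-2Y)^{-1}[1/(x-q(Y))-1/(x-a_*)]$. For $0\le z\le1$ put $S(z)=\sum z^t\ell_t$ and $\phi=\sum z^t\ell_t/(x-Y_{t+1})$. Then $\phi$ is a nonzero rational function with simple poles, and $z\mathcal T\phi=\phi-S(z)/(x-a_*)$. On a large disc $D\subset\mathbb C$,
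\[
\int_D|\mathcal T\phi|\le\int_{q^{-1}D}|\phi|<\int_D|\phi|,
\]
so $S(z)\ne0$. Since $S(0)=1$, we get $S>0$.

The value of $H(\tau)$ is immediate. Let $Q=\sum\ell_tY_t^2$. Summing $\ell_tY_{t+1}=-2\ell_{t+1}Y_{t+1}^2$ gives $a_*S-Q=-2Q$. Therefore $H(0)=Q-p^2S=-(a_*+p^2)S<0$.
\end{proof}

For a field uniformly close to $a_*$, we construct {\sl segments} of test orbits by solving $y_t=\pm\sqrt{h_t-y_{t+1}}$ backwards. A segment {\sl after time $t_0$} starts at $t_0+1$, and $y_{t_0+s}$ is given the sign of $Y_s$. It follows $Y_1,Y_2,\dots$ to the vicinity of $p$. Then it either stays there forever, or follows $\dots,Y_{-2},Y_{-1}$ to a prescribed end value near $0$ at a much later time.

Before its end a segment is bounded away from $0$, and backward iteration along it contracts exponentially. By the contraction principle it depends analytically on the field and the end value, in the supremum norm, with bounds independent of its length. Its {\sl mismatch} $E=h_{t_0}-y_{t_0+1}$ vanishes exactly when it can be continued back to $y_{t_0}=0$. For a fixed end value,
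\begin{equation}\label{dE}
\delta E=\sum_{s\ge0}\delta h_{t_0+s}\prod_{r=1}^s(-2y_{t_0+r})^{-1},
\end{equation}
where the sum stops just before the end of the segment.

\subsection*{The periodic state}

Fix an odd integer $J$, and put $n=Jm$ with $m$ large. In this section constants may depend on $J$ but not on $m$.

\begin{lemma}\label{L2}
For all large $m$ of one parity there are $\gamma=O(|\mu|^{-n})$, a positive $\bar\kappa\asymp|\mu|^{-n}$, and an $m$-periodic field $h=a_*+O(|\mu|^{-n})$ with the following properties.

(a) There is an $n$-periodic test orbit $X_t$ with $X_0=0$, made of one segment, such that, with $X^j_t=X_{t-jm}$,
\begin{equation}\label{field}
h_t=a_*+\gamma-\bar\kappa\sum_{j=0}^{J-1}\big((X^j_t)^2-p^2\big).
\end{equation}

(b) The test orbit starting from $0$ at any time $s_j=jm+\tau$ is an infinite segment. It lands on the repelling $m$-periodic test orbit $p_t$ near $p$.
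\end{lemma}

\begin{proof}
For an $m$-periodic $h$, let $X(h)$ be the segment after time $0$ that ends with $X_n=0$, extended periodically. When $h\equiv a_*$ we have $X_t=Y_{t-n}$ for $\tau+2\le t\le n$. Thus $X_1-a_*=(\xi+o(1))\mu^{-n}$ for a constant $\xi\ne0$.

For $\gamma,\bar\kappa=O(|\mu|^{-n})$, eq.~(\ref{field}) is a contraction in $h$, so it determines $h$ continuously. The sum in (\ref{field}) is bounded, and for fixed $t$ it tends to $Y_t^2-p^2$ as $m\to\infty$. By (\ref{dE}), the mismatches of $X$ and of the infinite segment after time $\tau$ are
\[
\gamma S-\bar\kappa H(0)-\xi\mu^{-n}+o(|\mu|^{-n}),\qquad
\gamma S-\bar\kappa H(\tau)+o(|\mu|^{-n}).
\]
By Lemma \ref{L1} the leading terms have a unique nondegenerate zero, with $\bar\kappa=\xi\mu^{-n}/(H(\tau)-H(0))$. Since $J$ is odd, this is positive for one parity of $m$. Brouwer degree gives an exact zero nearby.
\end{proof}

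The $J$ clusters $X^j$ form the {\sl clock}. We call the times $s_j$ its {\sl ports}.

\subsection*{Response of the clock}

If a small source $e_t$ is added to the right side of (\ref{field}), the linearized change $g$ of the field obeys $g=e+\mathcal Lg$, where
\[
\mathcal L(t,s)=-2\bar\kappa\sum_jX^j_t\prod_{r=s+1}^{t-1}(-2X^j_r)\qquad(s<t).
\]
Put $\Gamma=(1-\mathcal L)^{-1}$. By (\ref{dE}), the mismatch at port $j$ changes by
\[
\mathcal S_j(g)=\sum_{s\ge0}\tilde\ell_s\,g_{s_j+s},
\]
where $\tilde\ell_s$ is the analogue of $\ell_s$ along the orbit in Lemma \ref{L2}(b).

Two kinds of source are needed. A change in the coupling of clock cluster $j$, with $\gamma$ fixed, gives $e^j_t=p^2-(X^j_t)^2$. Next let $y^-_t$, $t\le s_j$, be the test orbit that reaches $0$ at time $s_j$ through positive values. Put $v_t=\prod_{r=t}^{s_j-1}(-2y^-_r)^{-1}$. A small group on this orbit, whose displacement at time $s_j$ is normalized to one, gives the source
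\[
\hat e^j_t=-2y^-_tv_t=v_{t+1}\quad(t<s_j),\qquad \hat e^j_t=0\quad(t\ge s_j).
\]

\begin{lemma}\label{L3}
Let $\chi^+_s=|\mu|^{-(s\bmod m)}$ and $\chi^-_t=|\mu|^{(t\bmod m)-m}$. For large $m$:

(a) $|\Gamma(t,s)|\le C\chi^-_t\chi^+_s\,2^{-(t-s)/n}$ for $t>s$;

(b) the matrix $G_{ij}=\mathcal S_i(\Gamma e^j)$, $0\le i,j<J$, is invertible;

(c) the numbers $B_{ij}=\mathcal S_i(\Gamma\hat e^j)$ satisfy $B_{j,j+1}\ne0$.
\end{lemma}

\begin{proof}
(a) Cluster $j$ contributes to $\mathcal L(t,s)$ only if $t'\le s<t<t'+n$ for a time $t'$ with $X^j_{t'}=0$. Such a $t'$ is a multiple of $m$. Since $\sum_{r=1}^{n-1}\big|\log|X_r/p|\big|\le C$, the contribution is at most $C|\mu|^{t-s-n}\le C\chi^-_t\chi^+_s$. Now $\chi^+_s\chi^-_s=|\mu|^{-m}$, so
\[
|\mathcal L^i(t,s)|\le C\chi^-_t\chi^+_s\,(Cn|\mu|^{-m})^{i-1},
\]
and $\mathcal L^i(t,s)=0$ for $t-s\ge in$. Summing over $i$ gives (a).

(b) By (a), $(\Gamma-1)e^j=O(\chi^-)$. Dominated convergence gives $\sum_s|\tilde\ell_s|\chi^-_{s_i+s}\to0$ and $\mathcal S_i(e^j)\to-H(\tau)\delta_{ij}$. So $G$ tends to $-2p$ times the identity.

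(c) Write $\hat e=\hat e^{j+1}$. In $\mathcal S_j(\hat e)=\sum_{s=0}^{m-1}\tilde\ell_s\hat e_{s_j+s}$, each term is the reciprocal of a product of $m-1$ factors. The first $s$ factors are $-2Y_1,-2Y_2,\dots$ and the rest are $\dots,-2Y_{-2},-2Y_{-1}$, each up to $O(|\mu|^{-n})$. All terms are $O(|\mu|^{-m})$. Those with $s$ and $m-s$ large equal $(C_0+o(1))\mu^{-m}$ for a constant $C_0\ne0$. Hence $\mathcal S_j(\hat e)=(C_0+o(1))m\mu^{-m}$.

It remains to bound $\mathcal S_j((\Gamma-1)\hat e)$. For $t<(j+1)m$ we have $\sum_{s<t}\chi^+_s|\hat e_s|\le Cm|\mu|^{-m}$. These times contribute at most $Cm|\mu|^{-m}\sum_s|\tilde\ell_s|\chi^-_{s_j+s}=o(m|\mu|^{-m})$. The later times contribute $O(|\mu|^{-m})$, because $(\Gamma-1)\hat e$ is bounded.
\end{proof}

From now on $m$ is fixed, and constants may depend on it. The clock is also stable when its clusters are split. Let $z^j_t$ be the vector of deviations of the members of group $j$. To first order $z^j_{t+1}=-2X^j_tz^j_t+g_t$, so initial deviations are erased within $n$ steps, and meanwhile act as one more source. With $\|\cdot\|$ the maximum norm, Lemma \ref{L3}(a) gives $\vartheta<1$ such that
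\begin{equation}\label{stab}
|g_t|+\|z_t\|\le C\Big(\vartheta^{t-t_0}\|z_{t_0}\|+\sum_{t_0\le s\le t}\vartheta^{t-s}|e_s|\Big).
\end{equation}
By variation of constants, (\ref{stab}) survives, with a slightly larger $\vartheta<1$, a small change of the coefficients and the inclusion of the quadratic terms, as long as the data are small. The constants do not depend on the group sizes.

\section{Return Maps of Small Groups}

We add $k$ small groups, called {\sl registers}. The state of register $\alpha$ is a vector $u^\alpha$ indexed by its members. Squares are taken componentwise, and all norms are maximum norms. A {\sl move} changes one register by
\begin{equation}\label{move}
u^\alpha\mapsto c_2(u^\alpha)^2+c_1u^\alpha+c_0+c_3\,\overline{u^\beta},\qquad\beta\ne\alpha,
\end{equation}
with real $c_0,\dots,c_3$. A {\sl program} is a finite composition of moves. It makes sense for all register sizes, and its derivatives on a ball are bounded independently of these sizes.

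\begin{proposition}\label{P}
Let $\Psi$ be a program on an odd number $k$ of registers, and let $\varrho,\eta>0$. Every neighborhood of $(a_*,0)$ contains a nonempty open set $U\subset\{\epsilon>0\}$ for which there are $J,N_0,T$ and $\delta_0>0$ with the following property. For $(a,\epsilon)\in U$ and $N\ge N_0$, the elements can be divided into $J$ clock groups and $k$ registers, each with between $2$ and $\eta N$ members, so that:

(a) After an affine change of variable in each group, common to its members, $F^T$ is $\eta$-close in $C^2$ to $(\zeta,u)\mapsto(0,\Psi(u))$ on the ball of radius $\varrho$. Here $\zeta$ denotes the clock coordinates.

(b) For an orbit starting in this ball, at each time $0\le t<T$ each group lies either in $|y|<\delta_0$ or in $|y|>2\delta_0$. The record of which group is near $0$ at which time is the same for all these orbits. Every group occurs in it, no two occur at the same time, and no nontrivial cyclic shift preserves it.
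\end{proposition}

\begin{proof}
{\sl Step 1: the schedule.} Assign three {\sl rounds} to each move. Add idle rounds so that the number $R$ of rounds is odd and $J=kR>2/\eta$. Fix a clock with this $J$ and with $m$ large. Round $r$, for $0\le r<R$, uses the ports $rk,\dots,rk+k-1$, and register $\alpha$ receives one of them, $j(r,\alpha)$. In the middle round of a move (\ref{move}) we arrange that $j(r,\beta)=j(r,\alpha)+1$.

Let $\Lambda=\prod_{t=1}^n(-2p_t)$, so that $|\Lambda|>1$. Fix integers $l_r$ and real numbers $b_{r\alpha},b'_{r\alpha}$, to be chosen in Step 4. For a large even $L$ put
\[
\nu=\Lambda^{-L},\qquad T_0=0,\qquad T_{r+1}=T_r+(L-l_r)n,\qquad T=T_R .
\]
The {\sl passages} of register $\alpha$ are the times $t_{r\alpha}=T_r+s_{j(r,\alpha)}$, repeated with period $T$. In Steps 2 and 3 we let $L\to\infty$.

{\sl Step 2: a reference sequence.} For a $T$-periodic field $\tilde h$ near $h$, let $\tilde X^j$ be the attracting test orbit near $X^j$. Let $\tilde y^\alpha$ equal $\nu b_{r\alpha}$ at $t_{r\alpha}$ and consist of one segment between consecutive passages. We look for $\tilde h$ and $\kappa_0,\dots,\kappa_{J-1}$ such that
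\begin{align*}
&\tilde h_t=a_*+\gamma-\sum_j\kappa_j\big((\tilde X^j_t)^2-p^2\big)-\nu\sum_\alpha(\tilde y^\alpha_t)^2
&&\text{for all }t,\\
&\tilde h_t-(\tilde y^\alpha_t)^2-\tilde y^\alpha_{t+1}=\nu^2b'_{r\alpha}
&&\text{for }t=t_{r\alpha}.
\end{align*}
At $\tilde h=h$, $\kappa_j=\bar\kappa$, both equations hold up to $O(\nu)$. For the second this follows from Lemma \ref{L2}(b), because a segment solved backwards approaches $p_t$ by a factor $|\Lambda|^{-1}$ every $n$ steps. The derivative of the equations at this point is, up to $o(1)$ in operator norm,
\[
(g,\delta\kappa)\mapsto\Big((1-\mathcal L)g-\sum_j\delta\kappa_je^j,\ \ \big(\mathcal S_{j(r,\alpha)}(g_{T_r+\,\cdot})\big)_{r,\alpha}\Big).
\]
Each port is used exactly once, and $\Gamma e^j$ is $n$-periodic. By Lemma \ref{L3}(a),(b), the inverse is therefore bounded in the supremum norm, independently of $L$. The second derivatives are also uniformly bounded. The inverse function theorem gives a solution with $\tilde h-h=O(\nu)$ and $\kappa_j-\bar\kappa=O(\nu)$.

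{\sl Step 3: the limit of one round.} Take $c=a_*+\gamma+p^2\sum\kappa_j$. Give clock group $j$ the coupling $\kappa_j$ and each register the coupling $\nu$. Let $z^j,w^\alpha,g$ be the deviations of an actual orbit from $\tilde X^j,\tilde y^\alpha,\tilde h$. Then
\[
w^\alpha_{t+1}=-2\tilde y^\alpha_tw^\alpha_t-(w^\alpha_t)^2+g_t,
\]
with the extra term $\nu^2b'_{r\alpha}$ at $t=t_{r\alpha}$. The clock is driven by the source
\[
e_t=-\nu\sum_\alpha\overline{2\tilde y^\alpha_tw^\alpha_t+(w^\alpha_t)^2}.
\]

Define scales by $\rho^\alpha_t=\nu$ at passages, and $\rho^\alpha_{t+1}=-2\tilde y^\alpha_t\rho^\alpha_t$ at all other $t$. Between passages $|\rho^\alpha_t|$ grows geometrically. Changing the field by $O(\nu)$ for $O(L)$ steps changes a product of multipliers by a factor $1+O(\nu L)$. Hence just after a passage
\[
\rho^\alpha_{t_{r\alpha}+1}=\frac{\nu^2}{D_{r\alpha}+o(1)},\qquad D_{r\alpha}=C_{r\alpha}\Lambda^{-l_r},
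\]
where $C_{r\alpha}\ne0$ depends only on the clock and the assignment of ports.

Use the coordinates $u^\alpha_t=w^\alpha_t/\rho^\alpha_t$ and $\zeta^j_t=z^j_t/\nu^2$. Observe them at the times $T'_r=T_r-nL/2$, when $|\rho^\alpha|\asymp\nu^{3/2}$. Start at $T'_r$ in a fixed {\sl complex} ball, and follow the orbit to $T'_{r+1}$. While $u$ is bounded we have $w=O(\nu)$ and $e=O(\nu^2)$, so that $g,z=O(\nu^2)$ by (\ref{stab}). Outside passages,
\[
u^\alpha_{t+1}=u^\alpha_t+\big(g_t-(w^\alpha_t)^2\big)/\rho^\alpha_{t+1}.
\]
Before the passage these increments sum to $O(\nu^{1/2})$. After it, the quadratic terms sum to $O(\nu^{3/2})$, and $1/\rho^\alpha_{t_{r\alpha}+1+s}=(D_{r\alpha}+o(1))\tilde\ell_s/\nu^2$. After its passage a register has $w^\alpha=O(\nu^{3/2})$. The constant in $g=O(\nu^2)$ thus depends only on the initial ball, and induction on $t$ shows that $u$ does remain bounded. Writing $u$ for the value at $T'_r$, the value at $T'_{r+1}$ is
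\[
D_{r\alpha}\Big(b'_{r\alpha}-2b_{r\alpha}u^\alpha-(u^\alpha)^2+\nu^{-2}\sum_{s\ge0}\tilde\ell_s\,g_{t_{r\alpha}+s}\Big)+o(1),
\]
with the sum stopping at $T'_{r+1}$.

For fixed $t-T_r$, the bounded sequence $e_t/\nu^2$ tends to $\sum_\beta\hat e^{j(r,\beta)}_{t-T_r}\,\overline{u^\beta}$. By (\ref{stab}) the initial clock deviation is forgotten, and $g/\nu^2$ tends to $\Gamma$ applied to this limit. Also $e=O(\nu^{5/2})$ during the last $nL/2-O(1)$ steps, so $\zeta\to0$ at $T'_{r+1}$. By dominated convergence, the map of round $r$ converges to $(\zeta,u)\mapsto(0,\Phi_r(u))$, where
\begin{equation}\label{round}
\Phi_r(u)^\alpha=D_{r\alpha}\Big(b'_{r\alpha}-2b_{r\alpha}u^\alpha-(u^\alpha)^2+\sum_\beta B_{j(r,\alpha),j(r,\beta)}\,\overline{u^\beta}\Big).
\end{equation}
The convergence is uniform on complex balls and in the group sizes. By Cauchy's estimates it holds in $C^2$ on bounded sets.

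{\sl Step 4: rounds imitate moves.} If $l_r$ is large, all $D_{r\alpha}$ are small, while $D_{r\alpha}b_{r\alpha}$ and $D_{r\alpha}b'_{r\alpha}$ are arbitrary. So one round approximates any map that acts on each register by its own affine function. We use this for idle rounds and for the first and third round of each move.

Consider a move (\ref{move}). By approximation we may assume $c_2c_3\ne0$. In its middle round take $l_r=0$ and $b'=0$, and let $B=B_{j(r,\alpha),j(r,\beta)}$. This is nonzero by Lemma \ref{L3}(c). For a large $\lambda$, let the first round multiply register $\alpha$ by $\lambda$ and register $\beta$ by $-c_3\lambda^2/(c_2B)$, leaving the others unchanged. Take $b_{r\alpha}=c_1\lambda/(2c_2)$. Let the third round multiply register $\alpha$ by $-c_2/(D_{r\alpha}\lambda^2)$ and add $c_0$. By (\ref{round}), register $\alpha$ undergoes (\ref{move}) with an error $O(1/\lambda)$.

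For each other register $\alpha'$, take $b_{r\alpha'}$ very large once $\lambda$ is fixed. Its linear term in (\ref{round}) then dominates, and the third round can restore its original value with an arbitrarily small error. Thus $\Phi_{R-1}\circ\cdots\circ\Phi_0$ can be made as close to $\Psi$ as we wish, in $C^2$ on any ball.

{\sl Step 5: openness.} Fix $L$ large, and take $T'_0$ as the origin of time. Then (a) holds for the couplings constructed above. So does (b). Indeed all deviations are $O(\nu)$, clock group $j$ is near $0$ exactly at the times congruent to $jm$ modulo $n$, and a register is near $0$ exactly at its passages. The passages are distinct modulo $n$ and are not multiples of $m$. A shift preserving the record must be a multiple of $n$ because of the clock, and then a multiple of $T$ because of the passages.

With the coordinates fixed, $F^T$ is polynomial in the state, in $c$ and in the couplings, with bounds independent of the group sizes. Hence (a) and (b) persist for $c$ and the couplings in a neighborhood independent of $N$. Let $U$ be a small neighborhood of the point $(a,\epsilon)$ that corresponds to $c$ and $\kappa=\sum\kappa_j+k\nu$. It is close to $(a_*,0)$ because $m$ is large. For $(a,\epsilon)\in U$ and all large $N$, integer group sizes can be chosen whose couplings $\kappa N_g/N$ lie in the required neighborhood. Each group then holds a positive fraction of the elements, which is below $\eta$ since $J>2/\eta$.
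\end{proof}

\section{Milnor Attractors on an Open Parameter Set}

\subsection*{The program}

Take registers $u^1,u^2,u^3,Z$ and some auxiliary ones. Write
\[
\overline{u^1}+i\,\overline{u^2}=(1+r)e^{2\pi i\theta},\qquad s=\overline{u^3},\qquad
W=\overline{(Z-\overline Z)^2},\qquad\Delta=\max Z-\min Z .
\]
Put $R_0=100M$ and $\psi(z)=z/\sqrt{1+z^2/R_0^2}$. Let $I=[-\frac1{200},\frac1{200}]\subset\mathbb R/\mathbb Z$. Choose a smooth $\phi:\mathbb R/\mathbb Z\to[\frac14,2]$ that equals $2$ on the middle half of $I$ and $\frac14$ outside $I$. Choose a smooth $\Xi:\mathbb R\to[1,M]$ that equals $j$ on $|x-j|\le\frac25$ for $j=1,\dots,M$, equals $1$ for $x\le1$, and equals $M$ for $x\ge M$.

For a large integer $d$, define $\Psi_0$ on $|r|\le\frac12$ by
\begin{equation}\label{model}
\begin{gathered}
\theta'=d\,\theta,\qquad r'=0,\qquad Z'=\phi(\theta)\,\psi(Z-\overline Z),\\
s'=\Xi(A),\qquad A=s+(\tfrac14+W)\cos2\pi\theta .
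\end{gathered}
\end{equation}
The new $u^1,u^2,u^3$ are constant vectors, and the auxiliary registers are set to zero. Extend the dependence on $\overline{u^1},\overline{u^2}$ smoothly to the plane. In this model $\theta$ is chaotic and $s$ labels the attractors. The cluster $Z$ is usually contracted but occasionally split, and a large split changes the label.

Programs approximate $\Psi_0$ in $C^2$ on any ball, uniformly in the register sizes, as follows.
\begin{itemize}
\item Moves can copy a mean into an auxiliary register, and can add and square such copies. With enough auxiliary registers they compute any polynomial in the means, and so approximate any smooth function of them. They can also subtract $\overline Z$ from $Z$.
\item After this, $Z\mapsto Z+\delta Z^2$ changes $Z$ by $O(\delta)$ and makes its mean equal to $\delta W$. So $W$ can be stored.
\item The map $z\mapsto z+\delta z^2$ followed by $z\mapsto z-\delta z^2$ is $z-2\delta^2z^3+O(\delta^3)$. Its iterates approximate the flow of $\dot z=-z^3$, whose time $1/(2R_0^2)$ map is $\psi$.
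\item Once $\phi$ and $\phi^2$ are stored, moves produce $((\delta Z+\phi)^2-\phi^2)/(2\delta)=\phi Z+O(\delta)$.
\end{itemize}

By Proposition \ref{P} we obtain $U,N_0,T$ for which $\mathcal F=F^T$ is $\eta$-close in $C^2$ to $(0,\Psi_0)$ on the ball of radius $4R_0$. Below, $d$ is chosen large in terms of $M$, and then $\eta$ small in terms of $M,d,K$. These choices depend neither on $N$ nor on the number of auxiliary registers.

Let $V$ be given by $|r|\le\frac12$, $0\le s\le M+1$ and $\|Z\|\le3R_0$, with $\zeta$, the auxiliary registers and $u^\alpha-\overline{u^\alpha}$ ($\alpha\le3$) of norm at most $1$. Then $\mathcal F(V)\subset{\rm int}\,V$. We write its points as $(\theta,v)$.

The error $\mathcal F-(0,\Psi_0)$ is $\eta$-Lipschitz and commutes with the exchange of two members of a group. That exchange moves a point by exactly the difference of the two members. Consequently:
\begin{quote}
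$(*)$ Under $\mathcal F$, the difference between two members of $Z$ is multiplied by $\phi(\theta)\psi'(z)+O(\eta)$ for some $|z|\le\Delta$. In any other group it is multiplied by $O(\eta)$.
\end{quote}
Let $\mathcal C$ be the invariant subspace in which every group is a cluster, and let
\[
V_j=V\cap\{|s-j|\le\tfrac1{20},\ \Delta\le\tfrac12\}.
\]
On $V_j$ we have $W\le\frac1{16}$ and $|A-j|<\frac25$, so $s'=j+O(\eta)$. Thus $V_j\cap\mathcal C$ is mapped into itself. Define
\[
A_j=\bigcap_{t\ge0}\mathcal F^t(V_j\cap\mathcal C).
\]
These sets are compact and disjoint, and $\mathcal F(A_j)=A_j$. By $(*)$, an orbit that stays in $V_j$ and has $\Delta\to0$ tends to $A_j$.

\subsection*{Curves}

Call a curve $\theta\mapsto v(\theta)$ in $V$ {\sl horizontal} if $\|v'\|,\|v''\|\le\frac1{100}$. Call it {\sl long} if, in addition, $\theta$ runs through a real interval of length between $2$ and $4$. Along a long curve, $s$ varies by at most $0.04$ and $\Delta$ by at most $0.08$.

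Apart from the factor $d$, the first two derivatives of (\ref{model}) are bounded on $V$ in terms of $M$. Passing to the variable $\theta'$ divides derivatives along a curve by $d$ and $d^2$. So for large $d$ and small $\eta$, the image of a horizontal curve is horizontal. The induced map of $\theta$ has derivative $d+O(\eta)$ and second derivative $O(\eta)$. In particular every orbit in $V$ has a positive Lyapunov exponent. Moreover, if $\mathcal F^t$ maps a horizontal arc onto a long curve, its distortion on that arc is at most $2$.

To {\sl steer} a long curve through an arc means to choose a piece of the arc whose image is a long curve, and to pass to that image. This is possible for all arcs used below, since their lengths are bounded from below independently of $d$. To {\sl calm} a curve means to steer it through an arc around $\theta=\frac14$ on which $\phi=\frac14$ and $|A-s|\le\frac1{10}$. By $(*)$ this shrinks the differences in every group by a factor at most $0.3$. It also preserves the condition $|s-j|\le\frac1{20}$.

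\begin{lemma}\label{L5}
(a) Any long curve can be steered, in a bounded number of steps, to one on which $|s-j|<\frac1{20}$ and $\Delta<\frac1{20}$ for some $j$.

(b) At least half of the points of such a curve, by length, tend to $A_j$.
\end{lemma}

\begin{proof}
(a) Along a long curve, $A$ covers an interval of length at least $0.46$. The gaps between the plateaus of $\Xi$ have length $0.2$, so $A$ takes a value at least $0.1$ inside a plateau. Steer through the corresponding arc, and then calm repeatedly.

(b) Cut the curve into arcs whose images are long, and repeat this with the images. At each step give a point the factor $2.1$ if its arc meets $I$, and $0.3$ otherwise. Let $\Pi_t$ be the product of the first $t$ factors. By $(*)$, $\Delta_t\le\Pi_t/20$.

Regard normalized length as a probability. By the distortion bound, the factor $2.1$ has conditional probability at most $\frac1{10}$ given the past. So the mean of $\Pi_t$ is at most $0.48^t$. The probability that $\Pi_t>10\,(2/3)^t$ for some $t\ge1$ is then at most $\frac1{10}\sum_{t\ge1}0.72^t<\frac12$. Every other point has $\Delta_t\le\frac12(2/3)^t$ for all $t$, and therefore stays in $V_j$.
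\end{proof}

\subsection*{Proof of the Theorem}

We first prove the statements for $\mathcal F$ and the sets $A_j$.

{\sl Full measure.} By Lemma \ref{L5}, a proportion of every long curve that is bounded away from zero tends to $\bigcup A_j$. An interior point of a segment $v={\rm const}$ lies in arbitrarily short arcs that are mapped onto long curves with distortion at most $2$. So the points of the segment that do not tend to $\bigcup A_j$ have no density point, and form a null set. Fubini's theorem gives (i).

{\sl Intermingling.} Let $x\in A_i$, let $\mathcal O$ be a neighborhood of $x$, and fix $j$. Add a tiny constant to half of the members of $Z$, rounding down if their number is odd. Through the resulting point take a segment $v={\rm const}$ in $\mathcal O\cap{\rm int}\,V$. On all its images $Z$ takes two values in the same proportions, so $W\ge\frac29\Delta^2$. By $(*)$, $\Delta$ stays positive. Some image contains a long curve.

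As long as $\min\Delta<3M$ on the curve, steer through the middle half of $I$. By $(*)$ each such step multiplies $\min\Delta$ by at least $1.7$. We reach a long curve with $\Delta\ge3M$, and hence $W\ge M+1$. On it $A$ takes every value in $[1,M]$. Steer through an arc where $A$ is near $j$, and calm repeatedly. This gives a curve to which Lemma \ref{L5}(b) applies with the label $j$.

Only finitely many steps were used, so the same is true for every sufficiently small translate of the initial segment. By Fubini's theorem, a subset of $\mathcal O$ of positive volume tends to $A_j$. This is (ii), and it shows that each basin has positive volume.

{\sl Limit sets.} Fix a ball $\mathcal O$ centered at $x\in A_j$. We claim that there is a $t$ such that every long curve in $V_j$ contains an arc, of length bounded from below, which $\mathcal F^t$ maps into $\mathcal O$.

First let the curve lie in $V_j\cap\mathcal C$. Take a backward orbit $x_{-t},\dots,x_0=x$ in $A_j$. Choose a point of the curve, away from its ends, with the same angle as $x_{-t}$. On $V_j\cap\mathcal C$ the map $\Psi_0$ does not depend on $v$. So the image curve has a point with the angle of $x_{-t+1}$, whose distance to $x_{-t+1}$ is smaller by a factor $O(\eta)$. Repeating this proves the claim for such curves, by uniform continuity of $\mathcal F^t$. It extends to curves close enough to $\mathcal C$, by comparison with the curve obtained on replacing each group by its mean. Finally, a fixed number of calming steps brings any long curve in $V_j$ that close to $\mathcal C$.

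Now consider the points of a segment $v={\rm const}$ that tend to $A_j$ and avoid $\mathcal O$ after a given time. Short arcs around such a point are mapped onto long curves, which at late times lie in $V_j$. By the claim and bounded distortion, the point is not a density point of this set. So the set is null. Using countably many balls, we conclude that almost every point of $V$ that tends to $A_j$ has $\omega$-limit set $A_j$.

{\sl Return to $F$.} Put $\mathcal A_j=\bigcup_{0\le t<T}F^t(A_j)$. The sets $F^t(A_j)$, for $0\le t<T$ and $1\le j\le M$, are pairwise disjoint. For different $t$ this follows from Proposition \ref{P}(b), and for equal $t$ from the disjointness of the $A_j$. Hence an $F$-orbit tends to $\mathcal A_j$ exactly when one of its points lies in $V$ and tends to $A_j$ under $\mathcal F$. The Jacobian $(1-\epsilon)^{N-1}\prod_i(-2ax(i))$ of $F$ is nonzero almost everywhere. So preimages of null sets are null, and images of sets of positive volume have positive volume. Therefore each $\mathcal A_j$ is an attractor, and (i) and (ii) hold for $F$. By (ii), $P(\sigma)<1$ for every $\sigma>0$.

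{\sl Counting.} By Proposition \ref{P}(b), two elements agree everywhere on $\mathcal A_1$ exactly when they belong to the same group. So different partitions give different attractors. There are at least $N!/\big((J+k)!\prod_gN_g!\big)$ partitions with the given sizes. Since $N_g\le\eta N$, this is at least $\eta^{-N}$ divided by a polynomial in $N$. Taking $\eta<1/(2K)$ and enlarging $N_0$ gives (iii). \qed

\section{Chaotic Itinerancy}

In \cite{KK}, the ideal form of chaotic itinerancy is a network of Milnor attractors from which no robust attractor can be reached, so that weak noise drives transitions forever. The Theorem provides such a network in (\ref{gcm}), with a connection between every ordered pair of its $M$ nodes.

\begin{corollary}
Let $(a,\epsilon)\in U$ and $N\ge N_0$. At each step add to each element an independent noise, uniform in $[-\sigma/2,\sigma/2]$. For every sufficiently small $\sigma>0$, an orbit starting in $V$ is in $V$ at all multiples of $T$. With probability one it visits every neighborhood of every $\mathcal A_j$ infinitely often.
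\end{corollary}

\begin{proof}
The first claim follows from $F^T(V)\subset{\rm int}\,V$. Fix $j$, an open neighborhood $\mathcal O$ of $\mathcal A_j$, and $x\in V$. By (i), a kick smaller than $\sigma/2$ at time $T$ can put the orbit of $x$ into some $B(\mathcal A_i)$. Without further kicks it comes arbitrarily close to $\mathcal A_i$. By (ii), a second such kick can put it into $B(\mathcal A_j)$, and it then enters $\mathcal O$. Nearby initial points and nearby noise sequences also lead into $\mathcal O$. By compactness of $V$, the probability of entering $\mathcal O$ within a bounded time is bounded from below on $V$. The Markov property completes the proof.
\end{proof}

The time for which an orbit started on $\mathcal A_j$ stays in a given neighborhood of it diverges as $\sigma\to0$, by continuity. In the transitions constructed above, the cluster $Z$ loses its synchrony, the label changes, and the cluster forms again.

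\section{Relevance to the Magic Number and to Memory}

The Theorem confirms that, for large $N$, contact between attractors and basin boundaries in (\ref{gcm}) is not confined to special parameter values. It persists when $a$, $\epsilon$ and $N$ are all varied, and Milnor attractors can take the whole volume of a trapping region. A large $N$ enters the proof by allowing many clusters, whose relative sizes can be adjusted finely.

Several of the numerical findings in \cite{KK} remain unproved. Our sets $U$ are small and lie at weak coupling, and our $N_0$ is very large and not estimated. The threshold $5\sim10$ is thus neither confirmed nor refuted. Statement (i) concerns $V$, and gives no useful bound on the basin fraction in the whole cube $[-1,1]^N$. We prove $P(\sigma)<1$ for all $\sigma>0$, which is weaker than $\lim_{\sigma\to0}P(\sigma)<1$. The proof also relies on the elements being identical.

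For memory, the label $s$ is a concrete instance of the dynamic storage envisaged in \cite{KK}. Almost every orbit in $V$ eventually holds one of $M$ values forever. Yet from any point of the corresponding attractor, an arbitrarily small input can lead to any other value.

\end{document}
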